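\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\wL}{\widetilde\Lambda}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{mainthm}{Theorem}
\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\title{On correspondences of a non-general K3 surface with itself}
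\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a K3 surface with a primitive polarization $H$, $H^2=2rs$, and let $Y$ be the moduli space of sheaves on $X$ with Mukai vector $(r,H,s)$. Nikulin found when $Y\cong X$ for a general $X$ of Picard number 2.

We remove the assumption that $X$ is general. If $H\cdot N(X)=\Z$, his criterion holds for every $X$. Without this condition it can fail, and we find, for every Picard number, all surfaces for which $Y\cong X$ is not a consequence of the Picard lattice.

These surfaces give irreducible components of moduli of the $(X,H)$ with $Y\cong X$ which are not Noether--Lefschetz loci. We prove that such components are ball quotients of exactly sixteen types. Their dimensions are $0,1,2,3,4,6,7,8,9$, and never $5$.

We also prove that each of Nikulin's series of divisors is infinite.
\end{abstract}

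\maketitle

\section{Introduction}

Let $X$ be a complex K3 surface and $H$ a primitive polarization with $H^2=2rs$, where $r,s\ge1$. By Mukai \cite{Mu}, the sheaves on $X$ with Mukai vector $v=(r,H,s)$, stable for a $v$-generic polarization, are parametrized by a K3 surface $Y$. An isomorphism $Y\cong X$ turns Mukai's cycle on $X\times Y$ into a correspondence of $X$ with itself. (The case of a non-primitive $H$ reduces to the primitive one, see \cite{MN3}.)

We write $N(X)$ and $T(X)$ for the Picard and transcendental lattices and $\rho$ for the Picard number. We define $\gamma(H)\ge 1$ by $H\cdot N(X)=\gamma(H)\Z$. The Hodge isometries of $T(X)$ form a finite cyclic group $G(X)$, and $X$ is called \emph{general} if $G(X)=\{\pm1\}$.

Suppose that $\rho=2$, and choose a basis $H,D$ of $N(X)$. Put $H\cdot D=\mu$ and $D^2=2t$. Nikulin proved that $Y\cong X$ if one of the four equations
\begin{equation}\label{eq:nik}
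rx^2+\mu xy+sty^2=\pm1,\qquad sx^2+\mu xy+rty^2=\pm1
\end{equation}
has an integral solution, and that the converse holds \emph{if $X$ is general}. For $\gamma(H)=1$ this is the main theorem of \cite{N1}, which extends the results of Madonna and Nikulin \cite{MN1} for $r=s$. It is stated there in terms of the class $h_1=xH+syD$ of square $\pm2s$, or $h_1=xH+ryD$ of square $\pm2r$. An arbitrary $\gamma(H)$ is treated in \cite{N2}, and the form \eqref{eq:nik} is from \cite{N3}.

We call $(X,H)$ \emph{exceptional} if $Y\cong X$, but $Y'\not\cong X'$ for some $(X',H')$ with $(N(X'),H')\cong(N(X),H)$. These are the isomorphisms which no criterion in terms of the Picard lattice can detect.

\begin{question}
Is the assumption of generality needed? Which surfaces are exceptional?
\end{question}

The answer depends on the number
\[
m=\gcd\{x^2/2\mid x\in N(X)\},
\]
which divides both $\gamma(H)$ and $rs$. By Mukai, $Y\cong X$ requires
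\begin{equation}\label{eq:fine}
\gcd(r,s,\gamma(H))=1.
\end{equation}

\begin{mainthm}\label{thm:1}
Let $(X,H)$ be any K3 surface as above which satisfies \eqref{eq:fine}.

{\rm(a)} If $m=1$, then $X$ is not exceptional. In particular, for $\gamma(H)=1$ and $\rho=2$ the conditions of \cite[Theorem 1]{N1} are necessary and sufficient for $Y\cong X$, whether or not $X$ is general.

{\rm(b)} Let $\rho=2$. If $X$ is not general, then $N(X)$ has the matrix
\[
m\begin{pmatrix}0&1\\1&0\end{pmatrix}\quad\text{or}\quad m\begin{pmatrix}2&1\\1&-2\end{pmatrix}.
\]
So for all other lattices \eqref{eq:nik} is necessary and sufficient. For these two series, $Y\cong X$ if and only if the explicit automorphism \eqref{eq:kappa} of $N(X)^*/N(X)$ is the product of one induced by $O(N(X))$ and one induced by $G(X)$.

{\rm(c)} Let $\rho\ge3$, and let $2^\nu$ be the largest power of $2$ dividing $|G(X)|$. An exceptional $X$ has $\nu\ge2$ and $\rho\in\{4,6,8,10\}$. If $\nu\ge2$ and $m$ is odd, then $X$ is exceptional if and only if, for $n=r$ or for $n=s$,
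\[
\leg np=(-1)^{(p-1)/2^\nu}\quad\text{for all primes } p\mid m,
\]
and this sign is $-1$ at least once. For even $m$ the criterion has one more sign, see Theorem \ref{thm:high}.

{\rm(d)} For given $r,s$, an exceptional surface with $\rho\ge3$ exists if and only if, possibly after interchanging $r$ and $s$, some prime $p\mid s$ satisfies one of
\begin{align}
&p\equiv1\bmod4,\quad p\not\equiv1\bmod64,\quad \leg rp=-1;\label{eq:alpha}\\
&p\equiv1\bmod16,\quad \leg rp=1,\quad r\text{ is even},\quad s\text{ is odd}.\label{eq:beta}
\end{align}
\end{mainthm}

For instance, let $N(X)=U(5)$ and $(r,s)=(2,5)$. Then \eqref{eq:nik} has no solution, but $Y\cong X$ whenever $4$ divides $|G(X)|$, and this happens on a 9-dimensional family (Example \ref{ex:U5}).

Let $\cK$ be the 19-dimensional moduli space of the pairs $(X,H)$, and let $\cZ(r,s)\subset\cK$ be the locus where $Y\cong X$. It is a countable union of closed subvarieties. By a \emph{component} we mean a maximal irreducible closed subvariety of $\cK$ contained in it. The \emph{type} of a component is the pair $(\rho,k)$, $k=|G(X)|$, for its very general member $X$. We call a component \emph{Noether--Lefschetz} if its dimension is $20-\rho$. The divisors of \cite{N1,N2} are of this kind, and so are the loci defined by the critical Picard lattices of \cite{N3}.

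\begin{question}
What other components does $\cZ(r,s)$ have?
\end{question}

\begin{mainthm}\label{thm:2}
A component of $\cZ(r,s)$ which is not Noether--Lefschetz is the image of an open part of a complex ball. Its type and dimension are in the following list:
\[
\begin{array}{c|ccccccccc|c|cccc|c|c}
\rho&2&2&2&2&2&2&2&2&2&4&6&6&6&6&8&10\\
k&4&6&8&10&12&22&44&50&66&4&4&8&16&32&4&8\\ \hline
\dim&9&9&4&4&4&1&0&0&0&8&7&3&1&0&6&2
\end{array}
\]
Each of these sixteen types occurs for some $r,s$. In particular, $\cZ(r,s)$ can have components which are points, and the dimensions which occur are all the numbers from $0$ to $9$ except $5$.
\end{mainthm}

We do not determine which of the sixteen types occur for a given pair $r,s$.

The divisors with $\gamma(H)=1$ fall into series. These are indexed by $\overline\mu=\{\pm\mu\}\subset(\Z/2rs)^*$ and by the choice of one of the equations \eqref{eq:nik}. Theorem 2 of \cite{N1} says that at least one series is infinite. We show that all of them are.

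\begin{mainthm}\label{thm:3}
For any $r,s\ge1$ and any $\mu$ prime to $2rs$, each of the four equations \eqref{eq:nik} is solvable for infinitely many $t<0$. Thus all the sets $\mathcal D(r,s;a)^{\overline\mu}_\pm$ and $\mathcal D(r,s;b)^{\overline\mu}_\pm$ of \cite{N1} are infinite.
\end{mainthm}

As in \cite{N1}, Mukai's results and the Global Torelli Theorem reduce the problem to lattices. The group $G(X)$ enters in the same way as in the counting formula of Hosono, Lian, Oguiso and Yau \cite{HLOY}. Meinsma and Shinder \cite{MS} studied its effect on Jacobians of elliptic K3 surfaces with $\rho=2$, which is the closest earlier work to the series $U(m)$ of Theorem \ref{thm:1}(b). For $\rho\ge3$ we use spinor norms and strong approximation, by the method of Eichler and Kneser in the form due to Miranda and Morrison \cite{MM}. For balls of periods of K3 surfaces see \cite{DK}.

Theorem \ref{thm:1} is proved in Sections 3 and 4, Theorem \ref{thm:2} in Section 5, and Theorem \ref{thm:3} in Section 6.

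\section{Notation and known results about lattices and K3 surfaces}

\subsection{Lattices}
For an even lattice $K$ we put $q(x)=x^2/2$, $K_p=K\otimes\Z_p$ and $A_K=K^*/K$. We denote by $l_p(K)$ the least number of generators of the $p$-part of $A_K$, and by $K(n)$ the lattice with the form multiplied by $n$. The lattice $U$ is the hyperbolic plane, and $D_4$, $E_8$ are negative definite. Isometries of a primitive sublattice of a unimodular lattice and of its complement glue if and only if they agree on the discriminant groups \cite{N0}.

For an isometry $g$ let $\theta(g)$ be the pair (determinant, spinor norm). It is normalized so that the reflection in $x$ has $\theta=(-1,q(x))$. Put
\[
\Gamma_p=\{\pm1\}\times\Z_p^*/(\Z_p^*)^2,\qquad \Gamma=\{\pm1\}\times\{\pm1\}.
\]
We use the following standard results.

\begin{itemize}
\item[(L1)] Let $K$ be an even unimodular $\Z_p$-lattice. Any isometry between primitive sublattices of $K$ extends to $K$, and $\theta(O(K))\subset\Gamma_p$. See \cite{Kn} and \cite[Ch.~IV]{Knus}.

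\item[(L2)] Let $K$ be indefinite of rank at least $3$. Then $\theta$ maps $O(K\otimes\Q)$ onto $\{\pm1\}\times\Q^*/(\Q^*)^2$. Suppose given $h_p\in O(K\otimes\Q_p)$ with $\theta(h_p)=1$ for finitely many $p$. Then some $h\in O(K\otimes\Q)$ is arbitrarily close to these $h_p$ and preserves $K_p$ for all other $p$. See \cite[101:8, 104:4]{OM}.

\item[(L3)] If $\det(1+g)\ne0$, then $\theta(g)=(1,\det\frac{1+g}2)$. See \cite{Za}.

\item[(L4)] Let $V$ be a sum of hyperbolic planes over $\F_2$, let $W\subset V$ be a maximal subspace with $q|W=0$, and let $g\in O(V)$. Then $\rk(g-1)\equiv\dim W/(W\cap gW)\bmod2$; this is the Dickson invariant. If $g$ is the reduction of an isometry $\Psi$ of an even unimodular $\Z_2$-lattice, then $\det\Psi=(-1)^{\rk(g-1)}$. See \cite[Ch.~11]{Ta} and \cite[Ch.~IV]{Knus}.

\item[(L5)] If $K$ is indefinite and $\rk K\ge l_p(K)+2$ for all $p$, then $O(K)\to O(A_K)$ is onto. See \cite[Theorem 1.14.2]{N0}.

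\item[(L6)] An even lattice $T$ of signature $(2,20-\rho)$, $\rho\ge1$, embeds primitively in $\Lambda=U^3\oplus E_8^2$ if and only if each $T_p$ embeds primitively in $\Lambda_p\cong U^{11}$. Compare \cite[Theorem 1.12.2]{N0}. Any even lattice of rank $n$ embeds primitively in $U^n$. So the condition at $p$ holds if $l_p(T)\le\rho-2$, or if $\rho\le 11$ and $T_p\supset U^{11-\rho}$.
\end{itemize}

\subsection{K3 surfaces}\label{ss:k3}
See \cite{Hu} for the facts in this subsection. We identify $H^2(X,\Z)$ with $\Lambda$ and write $N$, $T$, $G$ for $N(X)$, $T(X)$, $G(X)$. An isometry whose minimal polynomial is the $k$-th cyclotomic polynomial is called a \emph{$k$-structure}. The group $G$ acts faithfully on $H^{2,0}(X)$, and an element of order $k$ is a $k$-structure on $T$. So $\varphi(|G|)$ divides $22-\rho$, and $X$ is general if $\rho$ is odd.

Conversely, let $T\subset\Lambda$ be primitive of signature $(2,20-\rho)$, with a $k$-structure $\zeta$, $k>2$. The periods in a suitable eigenspace of $\zeta$ form a ball of dimension
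\begin{equation}\label{eq:dim}
(22-\rho)/\varphi(k)-1 .
\end{equation}
Its very general point is the period of a surface $X$ with $T(X)=T$ and $G(X)=\langle-1,\zeta\rangle$. Indeed, a vector of $T$ orthogonal to the eigenspace is orthogonal to all its Galois conjugates, so it is zero. Also, an isometry of $T$ which is scalar on the eigenspace acts there by an element of $\Q(\zeta)$.

\section{General results for an arbitrary Picard lattice}

\subsection{The set $G(v)$}
Let $\wL=\Z\oplus\Lambda\oplus\Z$ be the Mukai lattice, with $q(x,D,y)=q(D)-xy$. Let $L=\Z\oplus N\oplus\Z$ be the complement of $T$ in it. Put $w=(0,0,1)$ and $w'=(1,0,0)$. The isometries
\[
\delta(x,B,y)=(y,B,x),\qquad e^D(x,B,y)=(x,\,B+xD,\,y+B\cdot D+xq(D))\quad(D\in N)
\]
and $(x,B,y)\mapsto(-x,B,-y)$ are trivial on $T$. We have $\theta(\delta)=(-1,1)$. Also $\theta(e^D)=1$, since $e^D=(e^{D/2})^2$.

We call an isotropic $v\in L$ \emph{fine} if $v\cdot L=\Z$. For $v=(r,H,s)$ this is the condition \eqref{eq:fine}. For a fine $v$ there is an isotropic $v'\in L$ with $v\cdot v'=-1$. We put
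\[
G(v)=\{\zeta\in G\mid \Phi w=v\ \text{and}\ \Phi|T=\zeta\ \text{for some}\ \Phi\in O(\wL)\},\qquad G_0=G(w).
\]
Thus $G_0$ is the group of those $\zeta$ which extend to $\Lambda$. It contains $-1$, and $G(v)$ is either empty or a coset of $G_0$.

\begin{lemma}\label{lem:Gv}
We have $Y\cong X$ if and only if $G(v)\ne\emptyset$. The surface is exceptional if and only if, in addition, $1\notin G(v)$. In this case $G_0\ne G$ and $\rho\le10$.
\end{lemma}

\begin{proof}
By \cite{Mu}, $H^2(Y,\Z)=v^\perp/\Z v$ as a Hodge lattice, and $T$ has index $\gcd(r,s,\gamma(H))$ in $T(Y)$. So both conditions of the first statement imply that $v$ is fine. Then $\wL=\langle v,v'\rangle\oplus H^2(Y,\Z)$, and the first statement follows from the Global Torelli Theorem.

The condition $1\in G(v)$ says that some isometry of $L$, trivial on $A_L$, takes $w$ to $v$. It depends only on $(N,H)$, so it fails for an exceptional surface. Conversely, if $1\notin G(v)\ne\emptyset$, then $G_0\ne G$. So $\rho$ is even, and $\rho\le10$ by (L5), since $l_p(N)\le22-\rho$. There is then a general $X'$ with the same pair $(N,H)$, and for $X'$ the set $G(v)$ is empty.
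\end{proof}

\begin{lemma}\label{lem:move}
Let $\rho\ge2$ and $\zeta\in G$. Let $\ell$ be a prime and $h\in N/\ell N$ a non-zero class. Then there is a fine $v=(r,H,s)$ with $\zeta\in G(v)$, such that $r,s\ge1$ and $H$ is primitive, ample and congruent to $h$.
\end{lemma}

\begin{proof}
By (L5) applied to $L$, the isometry $\zeta$ extends to some $\Phi\in O(\wL)$. We start with $v=\Phi w=(r,H,s)$ and change it by the isometries listed above, which do not change $G(v)$. We use an elementary fact, valid since $\rho\ge2$: if $x\in N$ is not divisible by any prime factor of $n\ge1$, then $x+nN$ has primitive vectors in every open cone.

After $\delta$ we may assume $(r,H)\ne0$. Let $d$ be the greatest integer dividing both $r$ and $H$. Applying some $e^D$, we make $H/d$ primitive. Now $d$ is prime to $s$, so the same step after $\delta$ makes $H$ primitive.

If $\ell$ divides both $r$ and $s$, apply $e^D$ with $\ell\nmid H\cdot D$ and $H+rD$ primitive. After this $\ell\nmid s$. So, using $\delta$ and the change of signs, we may assume $r>0$ and $\ell\nmid r$. Finally, apply $e^D$ with $H+rD$ primitive, ample and congruent to $h$. Then $s=q(H)/r>0$.
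\end{proof}

\subsection{Local conditions}
For a fine $v$, an element $\zeta\in G$ and a prime $p$, put
\[
\Theta_p(v,\zeta)=\{\theta(\Phi)\mid\Phi\in O(\wL_p),\ \Phi w=v,\ \Phi|T=\zeta\},\qquad\Sigma_p=\Theta_p(w,1).
\]
By (L1), applied to $\langle w,w'\rangle\oplus T$ and $\langle v,v'\rangle\oplus T$, this is a non-empty subset of $\Gamma_p$. So it is a coset of the group $\Sigma_p$, and
\begin{equation}\label{eq:mult}
\Theta_p(v,\zeta)=\Theta_p(v,1)\,\Theta_p(w,\zeta).
\end{equation}
In the definition we may also require $\Phi w'=v'$. Indeed, $\Phi^{-1}v'=e^Dw'$ for some $D\in N_p$, and we can replace $\Phi$ by $\Phi e^D$. In particular, $\Theta_p(w,\zeta)$ consists of the values $\theta(\Psi)$, where $\Psi\in O(\Lambda_p)$ extends $\zeta$.

The reflection in $v-w$ takes $w$ to $v$, and $q(v-w)=r$. The reflection in $v-w'$ takes $w'=\delta w$ to $v$, and $q(v-w')=s$. Hence
\begin{equation}\label{eq:rs}
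(-1,r)\in\Theta_p(v,1)\ \text{ if } p\nmid r,\qquad (1,s)\in\Theta_p(v,1)\ \text{ if } p\nmid s.
\end{equation}

The next statement is the argument of \cite{MM} in our situation.

\begin{proposition}\label{prop:lg}
Let $\rho\ge3$ and let $v$ be fine. Then $\zeta\in G(v)$ if and only if some $\xi\in\Gamma$ lies in $\Theta_p(v,\zeta)$ for all $p$. In particular, $G_0$ contains the subgroup $G^2$ of squares.
\end{proposition}

\begin{proof}
An isometry of $\wL$ has $\theta\in\Gamma$ by (L1). This gives the necessity.

Conversely, let $\Phi_p\in O(\wL_p)$ have $\theta(\Phi_p)=\xi$, take $w,w'$ to $v,v'$, and restrict to $\zeta$ on $T$. By Witt's theorem there is $g\in O(\wL\otimes\Q)$ with the same action on $w$, $w'$ and $T$. Multiplying it by an element of $O(N\otimes\Q)$, we get $\theta(g)=\xi$, by (L2). Then $h_p=g^{-1}\Phi_p$ lies in $O(N\otimes\Q_p)$ and has $\theta(h_p)=1$. Outside a finite set of primes, $N_p$ is unimodular and $g\in O(\wL_p)$. Apply (L2) to the $h_p$ for $p$ in this finite set. The resulting $gh$ preserves every $\wL_p$, so $\zeta\in G(v)$.

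The last statement follows from $\theta(\Psi^2)=1$.
\end{proof}

\subsection{Isometries of order 4}\label{ss:four}
Let $T\subset\Lambda$ be any primitive non-degenerate sublattice and $N=T^\perp$. We define $\rho=\rk N$ and $m$ as before. A bar denotes reduction modulo a prime $p$. The subspaces $\overline N$ and $\overline T$ of $\overline\Lambda$ are orthogonal complements of each other. So
\[
\Rad_p(T)=\overline N\cap\overline T
\]
is the radical of both. It is isomorphic to the $p$-torsion of $A_T$, compatibly with $O(T)$. If $p\mid m$, then $q$ vanishes on $\overline N\subset\overline T$, and $\overline T/\overline N$ is a sum of $11-\rho$ hyperbolic planes.

\begin{lemma}\label{lem:four}
Suppose that $T$ has a $4$-structure $J$, and $\rho>0$.

{\rm(i)} If $p$ is odd and $p\nmid m$, then $N_p$ has a unimodular summand of rank $2$.

{\rm(ii)} If $p$ is odd and $p\mid m$, then $p\equiv1\bmod4$.

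{\rm(iii)} The lattice $N_2$ has a summand $P$ or $P(2)$, where $P$ is even unimodular of rank $2$. If $2\mid m$, then $J-1$ has even rank on the $\F_2$-space $\overline T/\overline N$.
\end{lemma}

\begin{proof}
The number $\rho$ is even, and $x\cdot Jx=0$ for $x\in T$.

Let $p$ be odd. The space $\overline T/\Rad_p(T)$ has an orthogonal basis consisting of pairs $x,Jx$. So its dimension is even and its determinant is a square. It follows that $\overline N/\Rad_p(T)$ has even dimension, which gives (i). If $p\mid m$, this determinant is $(-1)^{11-\rho}=-1$, which gives (ii).

Let $p=2$. If $N_2$ has no unimodular summand, then $N\cdot N\subset2\Z$. In this case $B=\overline T/\overline N$ is a symplectic space of dimension $22-2\rho\equiv2\bmod4$. On $B$ the operator $\epsilon=1+J$ is self-adjoint, and $\epsilon^2=0$. The form $x\cdot\epsilon y$ is alternating, so $\rk\epsilon$ is even. Therefore $\ker\epsilon$ is strictly larger than $\epsilon B=(\ker\epsilon)^\perp$. Hence there are $x,y\in T$ with $x\cdot y$ odd and
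\[
(1+J)x=x'+2a,\qquad(1+J)y=y'+2b,\qquad x',y'\in N,\quad a,b\in\Lambda .
\]
Then $4a\cdot b=2x\cdot y+x'\cdot y'$, $4a^2=2x^2+x'^2$ and $4b^2=2y^2+y'^2$. So $x'\cdot y'\equiv2$ and $x'^2\equiv y'^2\equiv0$ modulo $4$. Thus $x',y'$ span $P(2)$ over $\Z_2$. It splits off because $N\cdot N\subset2\Z$.
\end{proof}

\subsection{Construction of non-general surfaces}\label{ss:blocks}
We shall use the following lattices with $k$-structures.

(1) The lattice $E_8$ has a 24-structure. The lattice $U^2$ is the lattice of integral $2\times2$ matrices with $q=\det$. It has the 12-structure $x\mapsto gxh$, where $g,h\in SL_2(\Z)$ have orders $4$ and $3$. We also use powers of these structures.

(2) Rotation by a right angle is a 4-structure on $\langle a\rangle^2$. For odd $a,b$ let $D[a,b]$ be the even sublattice of $\langle a\rangle^2\oplus\langle b\rangle^2$. The 2-part of its discriminant group is $(\Z/2)^2$, generated by $(1,0,0,0)$ and $\frac12(1,1,1,1)$, and the 4-structure acts trivially on it. We have $D[-1,-1]=D_4$ and $D[1,-1]\cong U\oplus U(2)$.

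Over $\Z_2$ we have $D[-1,-7]\cong U\oplus U(2)$ and $D_4\cong P\oplus P(2)$, where $P$ is the anisotropic even unimodular plane. Here $P^2\cong U^2$, and scaling by a unit does not change the isomorphism class of $P$ or $U$.

(3) The map $\zeta(x_1,x_2,x_3,x_4)=(-x_4,x_1,x_2,x_3)$ is an 8-structure on $D_4$. Put $\sqrt2=\zeta+\zeta^{-1}$. For $a\in\Z[\sqrt2]$ of odd norm, let $D_4\{a\}$ be $D_4$ with the even form $ax\cdot y$. Its discriminant group is $(\Z/2)^2\oplus\Z[\zeta]/a$. It is negative definite if $a$ is totally positive, and has signature $(2,2)$ if $a$ has negative norm. We put
\[
u=1+\sqrt2,\qquad\lambda=3+\sqrt2,\qquad\lambda'=3-\sqrt2 .
\]
The lattice $D_4\{u\}$ is 2-elementary, and all vectors of its dual have integral squares. So it is $U\oplus U(2)$, by \cite[Theorem 3.6.2]{N0}.

(4) Kond\=o \cite{Ko1} constructed K3 surfaces with automorphisms of orders $44$, $66$ and $25$ which act trivially on the Picard lattice. Their transcendental lattices have rank $20$ and determinants $1$, $1$ and $5$. They carry a 44-, a 66- and a 50-structure respectively. Oguiso's surface $y^2=x^3+t^2x+t^{11}$ \cite{Og} has Picard lattice $U\oplus D_4$, and its transcendental lattice has a 32-structure.

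\begin{lemma}\label{lem:constr}
Let $k>2$ be even and $2\le\rho\le10$. Let $T_0\subset\Lambda$ be primitive of signature $(2,20-\rho)$, with a $k$-structure $\zeta$. Let $p\equiv1\bmod k$ be a prime not dividing $\det T_0$. Then there is a K3 surface $X$ with $G=\langle\zeta\rangle$, such that $T$ is a $\zeta$-stable sublattice of $p$-power index in $T_0$ and
\[
T_p=U^{11-\rho}\oplus U(p)^{\rho/2}.
\]
Here each plane is $\zeta$-stable, and $p\mid m$. One can take for $N$ any even hyperbolic lattice of rank $\rho$ whose discriminant form is opposite to that of $T$.
\end{lemma}

\begin{proof}
Over $\Z_p$ the lattice $T_0$ is the sum of the eigenlattices of $\zeta$, and those with inverse eigenvalues are dual to each other. So it is a sum of hyperbolic planes with bases of isotropic eigenvectors. Multiply one basis vector by $p$ in $\rho/2$ of these planes, and change nothing at the other primes. This defines $T$. It embeds primitively in $\Lambda$ by (L6), and gluing gives an embedding with any prescribed complement $N$ as in the statement. Now apply Sect.~\ref{ss:k3}. Since $l_p(N)=\rho$, we have $p\mid m$.
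\end{proof}

\section{The case of Picard number 2}

Let $\cO$ be one of the rings $\Z\times\Z$ and $\Z[\varepsilon]$, where $\varepsilon=(1+\sqrt5)/2$. In this section a bar denotes the non-trivial involution of $\cO$. Let $\cO(m)$ be the lattice $\cO$ with $q=m\Nm$. These are the two series of Theorem \ref{thm:1}(b).

\begin{proposition}\label{prop:two}
Let $\rho=2$ and $|G|>2$. Then $N\cong\cO(m)$, where $\cO=\Z[\varepsilon]$ if $|G|\in\{10,50\}$, and $\cO=\Z\times\Z$ otherwise.
\end{proposition}

\begin{proof}
Since $\varphi(|G|)$ divides $20$, we have
\begin{equation}\label{eq:orders}
|G|\in\{4,6,8,10,12,22,44,50,66\}.
\end{equation}
Take $\zeta\in G$ of order $n\in\{3,4,5,11\}$ and put $\psi=\zeta-\zeta^{-1}$. The form $x\cdot\psi y$ on $T$ is alternating, so $\det T\det\psi$ is a square. Here $\det\psi$ is $3^{10}$, $2^{20}$, $5^5$, $11^2$ respectively. Write $N=N_0(m)$ and $\det N_0=-d$. Then $d$ is a square if $n\neq5$, and five times a square if $n=5$.

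Let $A_p$ be the $p$-part of $A_N\cong A_T$. If $p\nmid n$, then $\psi$ is invertible on $T_p$. So $A_p$ is the cokernel of an alternating matrix, and $A_p\cong(\Z/p^e)^2$ for some $e\ge0$.

Let $p$ be odd, and let $p^j$ exactly divide $d$. The form $q$ of $N_0$ is primitive, so $A_p\cong\Z/p^e\oplus\Z/p^{e+j}$ for some $e\ge 0$. Hence $j=0$ if $p\ne n$. If $p=n$, then $A_p$ is a sum of modules $\Z_p[\zeta]/(1-\zeta)^{c_i}$, with $\sum\min(c_i,p-1)\le2$. So either $pA_p=0$, or $p=3$ and there is only one summand. In both cases $j\le1$. Thus the odd part of $d$ is $5$ if $n=5$, and $1$ otherwise.

We claim that $d$ is odd. For $n=4$ this is Lemma \ref{lem:four}(iii). Let $n$ be odd and suppose that $d$ is even. Then $N_2$ is diagonal, and $A_2\cong(\Z/2^e)^2$ with $e\ge1$. So $x\mapsto2^{e-1}x^2$ is a non-zero $\zeta$-invariant homomorphism $A_2\to\Q/\Z$. This is impossible, since $\zeta-1$ is invertible on $A_2$.

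So $d$ is $1$ or $5$. There is only one class of binary forms of each of these discriminants.
\end{proof}

Now let $N=\cO(m)$ and let $v=(r,H,s)$ be fine. Each prime factor of $m$ divides exactly one of $r,s$. So $m=m_1m_2$, where $m_1=\gcd(m,r)$ and $m_2=\gcd(m,s)$. The Hermitian matrix
\[
\begin{pmatrix}r/m_1&H\\ \overline H&s/m_2\end{pmatrix}
\]
has rank one and is not divisible by any integer greater than $1$. Since $\cO$ is a principal ideal ring, the matrix is $\pm z\overline z^{\,t}$ for a unimodular column $z$. Since $\cO$ has a unit of norm $-1$, we may take the sign $+$. Thus there are $\alpha,\beta\in\cO$ with
\begin{equation}\label{eq:factor}
r=m_1\Nm\alpha,\qquad H=\alpha\beta,\qquad s=m_2\Nm\beta,\qquad\overline\alpha\cO+\beta\cO=\cO .
\end{equation}
No prime $p\mid\det N$ divides both $r$ and $s$. This is clear for $p\mid m$. For $p=5\nmid m$ it holds because $5\mid\Nm H$ implies $5\mid\gamma(H)$. So we can define $\kappa\in O(A_N)$ on each $p$-part by
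\begin{equation}\label{eq:kappa}
\kappa(z)=\frac{\overline\alpha}{\alpha}\,z\quad\text{if } p\nmid r,\qquad\qquad
\kappa(z)=-\frac{\beta}{\overline\beta}\,\overline z\quad\text{if } p\mid r .
\end{equation}

\begin{theorem}\label{thm:two}
We have $\zeta\in G(v)$ if and only if the automorphism $\kappa\zeta$ of $A_N$ is induced by $O(N)$. The group $O(N)$ is generated by conjugation and by multiplications by units of norm $1$.
\end{theorem}

\begin{proof}
The description of $O(N)$ is classical. Put $N_v=(v^\perp\cap L)/\Z v$. Then $L\cong\langle v,v'\rangle\oplus N_v$, so $A_{N_v}=A_L=A_N$. By gluing, $\zeta\in G(v)$ if and only if some isometry $N\to N_v$ induces $\zeta$ on $A_L$. So it suffices to find an isometry $f:N_v\to N$ which induces $\kappa$.

The formula
\[
f(x,D,y)=\frac{\overline\alpha}{\alpha}\Bigl(D-\frac xrH\Bigr)
\]
defines an isometry $N_v\otimes\Q\to N\otimes\Q$. For $a,b\in\cO$ the vector
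\[
\bigl(m_1\Tr(a\overline\alpha),\ a\beta+\alpha b,\ m_2\Tr(b\overline\beta)\bigr)
\]
is orthogonal to $v$, and $f$ takes it to $\overline\alpha b-\overline a\beta$. By \eqref{eq:factor} we get $f(N_v)\supset N$. The two lattices have the same determinant, so they are equal.

Let $z\in N_p^*$. If $p\nmid r$, its class in $A_L$ is represented by $(0,z,z\cdot H/r)\in v^\perp$, and $f$ takes this vector to $(\overline\alpha/\alpha)z$. If $p\nmid s$, the class is represented by $(z\cdot H/s,z,0)\in v^\perp$. Its image is
\[
\frac{\overline\alpha}{\alpha}\Bigl(z-\frac{\Tr(z\overline H)}{\Nm H}H\Bigr)=-\frac{\overline\alpha H}{\alpha\overline H}\,\overline z=-\frac{\beta}{\overline\beta}\,\overline z .
\]
So $f$ induces $\kappa$.
\end{proof}

This proves Theorem \ref{thm:1}(b). If $m=1$ and $X$ is not general, then $A_N$ has order $1$ or $5$. So $O(A_N)\subset\{\pm1\}$ and $G_0=G$. By Lemma \ref{lem:Gv}, this proves Theorem \ref{thm:1}(a) for $\rho=2$.

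\begin{example}\label{ex:U5}
Let $N=U(5)$, $H=(1,2)$ and $(r,s)=(2,5)$. The equations \eqref{eq:nik} are $2x^2+5xy=\pm1$ and $5x^2+5xy=\pm1$, and they have no solutions. We have $\alpha=(1,2)$, so $\kappa=\operatorname{diag}(2,3)$ on $A_N=\F_5^2$. The only elements of $O(A_N)$ with square $-1$ are $\kappa^{\pm1}$. So $Y\cong X$ whenever $4$ divides $|G|$. Lemma \ref{lem:constr}, applied to $U^2\oplus E_8^2$, gives a 9-dimensional family of such surfaces.
\end{example}

\section{The case of Picard number at least 3}

\subsection{The criterion}
Let $\rho\ge3$, and let $2^\nu$ be the largest power of $2$ dividing $|G|$. If $\nu=1$, then $G=\pm G^2=G_0$ by Proposition \ref{prop:lg}, and $X$ is not exceptional. So we assume $\nu\ge2$ and fix $\zeta\in G$ of order $2^\nu$. Then $G=G^2\cup\zeta G^2$. For even $m$ we put
\[
\eta=(-1)^{\rk(\zeta-1)},
\]
where the rank is taken on the $\F_2$-space $\overline T/\overline N$. By Lemma \ref{lem:four}(iii), $\eta=1$ if $\nu=2$.

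\begin{proposition}\label{prop:local}
{\rm(i)} If $p\nmid m$, then $\Sigma_p=\Gamma_p$.

{\rm(ii)} If $2\mid m$, then $\Sigma_2$ and $\Theta_2(w,\zeta)$ consist of all elements of $\Gamma_2$ with first coordinate $1$ and $\eta$ respectively.

{\rm(iii)} If $p\mid m$ is odd, then $p\equiv1\bmod2^\nu$, $\Sigma_p=\{1\}$, and $\Theta_p(w,\zeta)=\{(1,c)\}$ with $\leg cp=(-1)^{(p-1)/2^\nu}$.
\end{proposition}

\begin{proof}
If $x\in N_p$ and $q(x)$ is a unit, then $(-1,q(x))\in\Sigma_p$. An even unimodular plane represents all units. So $\Sigma_p=\Gamma_p$ if $N_p$ contains such a plane. By Lemma \ref{lem:four}(i), this proves (i) for odd $p$.

If $N_2$ contains no such plane, then it has a summand $P(2)$. We identify $P$ with an unramified quadratic $\Z_2$-algebra with its norm form. For $a\in1+2P$, multiplication by $a/\overline a$ is trivial on the discriminant group. It is the product of the reflections in $a$ and in $1$, so it has $\theta=(1,\Nm a)$. These norms give all of $\Z_2^*$. Hence $\Sigma_2$ always contains all elements of $\Gamma_2$ with first coordinate $1$. If $m$ is odd, it also contains the value of a reflection. This completes (i).

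Let $p\mid m$, and let $\Psi\in O(\Lambda_p)$ restrict to $1$ or to $\zeta$ on $T$. Its reduction preserves the flag $\overline N\subset\overline T\subset\overline\Lambda$, in which $\overline\Lambda/\overline T$ is dual to $\overline N$.

For $p=2$, apply (L4) to $\overline\Lambda$ with a subspace $W\supset\overline N$, and to $\overline T/\overline N$ with $W/\overline N$. This shows that $\Psi$ has the same Dickson invariant on both spaces. So $\det\Psi$ is $1$ or $\eta$ respectively, which proves (ii).

Let $p$ be odd. If $\Psi|T=1$, then $\overline\Psi$ is unipotent, and $\theta(\Psi)=1$ by (L3). If $\Psi|T=\zeta$, then the eigenvalues of $\overline\Psi$ form eleven pairs $\{\omega_j,\omega_j^{-1}\}$ of roots of unity of order $2^\nu$. Frobenius permutes these pairs. The length of every orbit is the order of $p$ in $(\Z/2^\nu)^*/\{\pm1\}$. This order is a power of $2$ and divides $11$, so $p\equiv\pm1\bmod2^\nu$. By Lemma \ref{lem:four}(ii) the sign is $+$. Thus $\omega_j\in\F_p$, and
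\[
\det(1+\Psi)\equiv\prod_{j=1}^{11}(1+\omega_j)^2/\omega_j\pmod p .
\]
Each $\omega_j$ has Legendre symbol $(-1)^{(p-1)/2^\nu}$. Now (L3) gives (iii).
\end{proof}

Let $v=(r,H,s)$ be fine. For a prime $p\mid m$ we put $(e_p,n_p)=(-1,r)$ if $p\nmid r$, and $(e_p,n_p)=(1,s)$ if $p\mid r$. Then $n_p$ is prime to $p$. Consider two conditions:
\begin{itemize}
\item[(I)] the signs $e_p$, $p\mid m$, are all equal, and $\leg{n_p}p=1$ for all odd $p\mid m$;
\item[(II)] the signs $e_p$, $p\mid m$, become all equal when $e_2$ (if $m$ is even) is replaced by $\eta e_2$, and $\leg{n_p}p=(-1)^{(p-1)/2^\nu}$ for all odd $p\mid m$.
\end{itemize}

\begin{theorem}\label{thm:high}
Let $\rho\ge3$ and $\nu\ge2$, and let $v$ be fine. Then $1\in G(v)$ if and only if {\rm(I)} holds, and $\zeta\in G(v)$ if and only if {\rm(II)} holds. So $X$ is exceptional if and only if {\rm(II)} holds and {\rm(I)} does not.
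\end{theorem}

\begin{proof}
The sets $\Theta_p(v,1)$ and $\Theta_p(v,\zeta)$ are given by \eqref{eq:mult}, \eqref{eq:rs} and Proposition \ref{prop:local}. Apply Proposition \ref{prop:lg}. The second coordinate of $\xi$ plays no role, since $-1$ is a square modulo every odd $p\mid m$. The last statement follows from Lemma \ref{lem:Gv}, because $G(v)$ is a union of cosets of $G^2$.
\end{proof}

This proves Theorem \ref{thm:1}(c). For $m=1$ the condition (I) is empty, which completes the proof of Theorem \ref{thm:1}(a).

\subsection{Proof of Theorem \ref{thm:1}(d)}
Let $X$ be exceptional with $\rho\ge3$. Then $2\le\nu\le5$, because $2^{\nu-1}$ divides $22-\rho$. If $(p-1)/2^\nu$ is odd for some odd $p\mid m$, then (II) gives \eqref{eq:alpha}. Otherwise (I) can fail only because of the signs. Then $m$ is even, $\eta=-1$, and $e_p\ne e_2$ for some odd $p\mid m$. So $\nu\ge3$, and we get \eqref{eq:beta}.

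Conversely, we apply Lemma \ref{lem:constr} with $\rho=6$ and the given $p$.

In case \eqref{eq:alpha}, let $k\in\{4,8,16,32\}$ be the largest power of $2$ dividing $p-1$. Let $T_0$ be the transcendental lattice of Oguiso's surface, and put $m=p$.

In case \eqref{eq:beta}, let $k=8$, $T_0=D_4\{u\}\oplus D_4(2)\oplus E_8$ and $m=2p$. The lattice $T_0$ contains $U^5$ over $\Z_2$, so (L6) applies. Modulo $2$ we have
\[
\overline T/\overline N\cong\Z[\zeta]/(1-\zeta)^2\oplus(\Z[\zeta]/2)^2 .
\]
So $\zeta-1$ has rank $7$ on this space, and $\eta=-1$.

In both cases we can take $N=(U\oplus D_4)(m)$. Its discriminant form is opposite to that of $T$, at $2$ by Sect.~\ref{ss:blocks}(2), and at $p$ because $N_p\cong U(p)^3$. Take $H=(1,rs/m)\in U(m)$. It is primitive, $H^2=2rs$ and $\gamma(H)=m$, so $v$ is fine. Since $N$ has no vectors of square $-2$, one of $\pm H$ is ample. Now (II) holds and (I) does not. \qed

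\section{Components of moduli of $(X,H)$ with $Y\cong X$}

\subsection{The possible types}\label{ss:types}
Let $(X,H)\in\cK$ and $\zeta\in G(X)$. Consider the periods in the eigenspace of $\zeta$ in $T\otimes\C$ which contains $H^{2,0}(X)$, and take the connected component through $X$. Let $\cB(X,\zeta)\subset\cK$ be the image of its open part where $H$ is ample. This is a closed irreducible subvariety, and there are countably many subvarieties of this form. Its dimension is $20-\rho$ if $\zeta=\pm1$, and is given by \eqref{eq:dim} otherwise.

If $\zeta\in G(v)$, then the same isometry $\Phi$ works for all these periods. So $\cB(X,\zeta)\subset\cZ(r,s)$. By Lemma \ref{lem:Gv}, $\cZ(r,s)$ is the union of these subvarieties. Therefore every component is of the form $C=\cB(X,\zeta)$ with $\zeta\in G(v)$, and we may take $X$ very general in $C$.

Suppose that $C$ is not Noether--Lefschetz. Then $\zeta\neq\pm1$, so $C$ comes from a ball, and $G=\langle-1,\zeta\rangle$. For any $\zeta'\in G(v)$ we have $C\subset\cB(X,\zeta')\subset\cZ(r,s)$, so $C=\cB(X,\zeta')$. In particular $1\notin G(v)$, and $X$ is exceptional.

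If $\rho=2$, then $k$ is in the list \eqref{eq:orders}. If $\rho\ge3$, then $\rho\in\{4,6,8,10\}$, and $G(v)$ contains an element of order $2^\nu\ge4$. Comparing dimensions, we get $k=2^\nu$. Since $\varphi(k)$ divides $22-\rho$, the type is one of the sixteen in Theorem \ref{thm:2}, or it is $(10,4)$.

\subsection{The type $(10,4)$ does not occur}
Let $\rho=10$, let $J$ be a 4-structure on $T$, and let $v=(r,H,s)$ be fine.

\begin{proposition}\label{prop:ext}
The structure $J$ extends to a primitive sublattice $T'\subset H^\perp$ of rank $14$ containing $T$, with the following properties. The number $m$ of $N'=T'^\perp$ has the same prime factors as that of $N$, and $v$ is fine with respect to $N'$.
\end{proposition}

This excludes the type $(10,4)$. Indeed, for a very general $X$ in such a component we have $G=\langle J\rangle$, and (II) holds. For $\nu=2$ the condition (II) depends only on $r$, $s$ and the prime factors of $m$. So it holds for a very general surface in the ball of $T'$. By Theorem \ref{thm:high}, the component then lies in a 6-dimensional irreducible subvariety of $\cZ(r,s)$, which is a contradiction.

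To prove the proposition, put $R=\Z[i]$ and extend the form of $\Lambda$ bilinearly to $\Lambda\otimes R$. The eigenlattice $T^+=\{t-iJt\mid t\in T\}$ is primitive and totally isotropic, of rank $6$ over $R$. So
\[
M=(T^+)^\perp/T^+
\]
is an even unimodular $R$-lattice of rank $10$. Orthogonal projection identifies it with a lattice in $N\otimes\Q(i)$ such that $N\otimes R\subset M\subset N^*\otimes R$. Here $N^*=\Lambda/T$.

A vector $a+ib$ is orthogonal to $T^+$ if and only if $b\cdot t=a\cdot Jt$ for all $t\in T$. Such a $b\in\Lambda$ exists for any $a\in\Lambda$, since $\Lambda\to T^*$ is onto. So $\re:M\to N^*$ is onto.

We call $z\in M_p$ \emph{good at $p$} if $\re z$ and $\im z$ are linearly independent in $N^*/pN^*$. Equivalently, $\re(cz)\not\equiv0\bmod p$ for all non-zero $c\in R/p$. This depends only on $z$ modulo $pM_p$. A good vector is non-zero modulo every prime of $R$ above $p$.

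\begin{lemma}\label{lem:good}
For any $x\in N$ and any prime $p$, some isotropic $z\in M_p$ is orthogonal to $H$ and $x$ and is good at $p$.
\end{lemma}

\begin{proof}
Let $M'$ be the orthogonal complement of a primitive submodule of rank $2$ of $M$ containing $H$ and $x$. Let $\pi$ be a prime of $R$ above $p$, with residue field of order $Q$. The space $M'/\pi$ has dimension $8$, and its radical has dimension at most $2$. So it has a non-degenerate summand of dimension $6$. On this summand $q$ takes every value at least $Q^5-Q^3$ times. Hence $q$ has at least $Q^7-Q^5-Q^2$ zeros in $M'/\pi$ outside the radical. These zeros are smooth, so Hensel's lemma applies to them.

We first treat the non-zero non-units $c\in R/p$. They exist only if $p=\pi\overline\pi$, and they are the $\F_p$-multiples of $\pi$ and $\overline\pi$. The condition $\re(\overline\pi z)\equiv0\bmod p$ depends only on $z\bmod\pi$. It says that a lift of $z$ to $\Lambda\otimes R$ lies in $T\otimes R$ modulo $\pi$. So it defines a subspace of $M/\pi$ of dimension at most $12-6=6$. We discard this subspace for each such $\pi$.

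The number of remaining classes in $M'/p$ which lift to isotropic vectors of $M'_p$ is at least
\[
\begin{cases}
(p^7-p^6-p^5-p^2)^2>p^{12}&\text{if } p\equiv1\bmod4,\\
p^{14}-p^{10}-p^4>p^{12}&\text{if } p\equiv3\bmod4,\\
(2^7-2^6-2^5-2^2)\,2^7=3584&\text{if } p=2 .
\end{cases}
\]
In the last case we used that a smooth zero modulo $\pi$ lifts to $2^7$ zeros modulo $\pi^2$.

For a unit $c$, the map $z\mapsto\re(cz)$ from $M/p$ to $N^*/p$ is onto, so its kernel has $p^{10}$ elements. Up to $\F_p^*$ there are at most $p+1$ units, and two if $p=2$. So the units exclude fewer than $p^{12}$ classes, and at most $2048$ if $p=2$. Some class remains.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ext}]
Let $S$ be the set of primes dividing $2rs\det N$. For $p\in S$ we choose $x_p\in N$ as follows. If $p\nmid\gamma(H)$, we take $p\nmid H\cdot x_p$. If $p\mid\gamma(H)$ but $p\nmid m$, we take $p\nmid q(x_p)$. If $p\mid m$, we take $x_p=0$. Let $z_p$ be given by Lemma \ref{lem:good} for $x_p$.

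Let $K$ be the complement of $H$ in $N$. It is negative definite of rank $9$. Every form of dimension at least $5$ over $\Q(i)$ is isotropic, so $K\otimes\Q(i)$ has Witt index at least $3$. In particular, its variety of non-zero isotropic vectors is smooth and rational, and satisfies weak approximation. So there is an isotropic $z_0\in K\otimes\Q(i)$ with $z_0\in z_p+pM_p$ for all $p\in S$. Choose a totally isotropic plane in $K\otimes\Q(i)$ through $z_0$, and let $I\cong R^2$ be its intersection with $M$.

For every $p$, the module $I/p$ has a good vector. For $p\in S$ it is $z_0$. For $p\notin S$ we have $M_p=N_p\otimes R$. If $p$ is inert, then at most $p+1$ of the $p^2+1$ lines in $I/p$ are defined over $\F_p$, and any other line is spanned by a good vector. If $p$ splits, then $I/p$ is a product of two planes in $N/p$, and any pair of independent vectors is good.

Since $K$ is definite, $\re:I\to N^*$ is injective. So it is injective modulo almost all $p$, and at these primes every unimodular vector of $I$ is good. The map $SL_2(R)\to SL_2(R/n)$ is onto for all $n\ge1$. So we can prescribe a unimodular vector modulo any finite set of primes. We obtain $z\in I$ which is good at every prime and satisfies $z\equiv z_p\bmod pM_p$ for $p\in S$.

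Lift $z$ to $a+ib\in(T^+)^\perp$, and put $T'=T+\Z a+\Z b$. This lattice is orthogonal to $H$. It is primitive of rank $14$, since $z$ is good everywhere. It is non-degenerate, since $K$ is definite. Extend $J$ by $Ja=-b$ and $Jb=a$. The $i$-eigenspace is spanned by $T^+$ and $a+ib$. It is totally isotropic, and so is its conjugate. Hence $J$ is a 4-structure on $T'$.

For every $p$, the space $N'/p$ is the common kernel of $a$ and $b$ on $N/p$. For $p\in S$ it contains the class of $x_p$. For $p\notin S$ it has dimension $8$ in a non-degenerate space of dimension $10$, so $q$ does not vanish on it. Both required properties of $N'$ follow.
\end{proof}

\subsection{The sixteen types occur}
Let $G=\langle\zeta\rangle$ have order $k>2$. We call $(X,H)$ \emph{maximal} if $\zeta$ does not extend to a $k$-structure on a primitive sublattice $T'\subset H^\perp$ strictly containing $T$.

\begin{lemma}\label{lem:comp}
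Suppose that $(X,H)$ is maximal, $\zeta\in G(v)$, and every element of $G(v)$ generates $G/\{\pm1\}$. Then $\cB(X,\zeta)$ is a component of $\cZ(r,s)$ of type $(\rho,k)$.
\end{lemma}

\begin{proof}
Let $\cB(X',\zeta')$ be a component containing it, where $\zeta'$ extends to an isometry of $\wL$ taking $w$ to $v$. For a suitable marking, the period of $X$ lies in the eigenspace which defines this component. Then $T\subset T(X')$ and $\zeta'|T\in G(v)$. So, up to sign, a power of $\zeta'$ is a $k$-structure extending $\zeta$. By maximality $T(X')=T$, and the two subvarieties have the same dimension.
\end{proof}

A lattice $T'\subset H^\perp$ with a $k$-structure has rank at most $21$ and divisible by $\varphi(k)$. So maximality is automatic for $\rho=2$, and for the types $(6,16)$ and $(6,32)$.

\medskip
\noindent\emph{The nine types with $\rho=2$.}
For $k=8$ take $T_0=D_4\{u\}\oplus E_8^2$, and for $k=12$ take $T_0=U^2\oplus E_8^2$. Every other $k$ in \eqref{eq:orders} divides $44$, $50$ or $66$, and we take the corresponding lattice of Kond\=o. Apply Lemma \ref{lem:constr} with the prime
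\[
p=19801=2^3\cdot3^2\cdot5^2\cdot11+1 .
\]
The group $G$ acts on the $p$-part $\F_p^2$ of $A_N$ faithfully and with determinant $1$. So, by Proposition \ref{prop:two}, an element of $G_0$ acts there as multiplication by a unit of $\cO$ of norm $1$.

If $\cO=\Z\times\Z$, this unit is $\pm1$. If $\cO=\Z[\varepsilon]$, then $k$ is $10$ or $50$. The prime $p$ divides the Fibonacci number $F_{33}=2\cdot89\cdot19801$, so $\varepsilon^{66}\equiv-1\bmod p$. Thus all units have order prime to $5$ modulo $p$.

In all cases $G_0=\{\pm1\}$. Lemma \ref{lem:move} gives $v$ with $G(v)=\{\pm\zeta\}$, and Lemma \ref{lem:comp} applies.

\medskip
\noindent\emph{The seven types with $\rho\ge4$.}
For $(6,16)$ and $(6,32)$ take the lattice $T_0$ of Oguiso's surface. For the other types take $T_0$ and an auxiliary prime $\ell$ from the following table. The last column is the $\Z[\zeta]$-module $\Rad_\ell(T_0)$, read off from Sect.~\ref{ss:blocks}.
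\[
\begin{array}{c|l|c|l}
(\rho,k)&T_0&\ell&\Rad_\ell(T_0)\\ \hline
(4,4)&\langle14\rangle^2\oplus E_8^2&7&\Z[\zeta]/7\\
(6,8)&D_4\{u\}\oplus D_4\{\lambda\}\oplus E_8&7&\Z[\zeta]/\lambda\\
(10,8)&D_4\{7u\}\oplus D_4\{\lambda\}^2&7&(\Z[\zeta]/\lambda)^3\oplus\Z[\zeta]/\lambda'\\
(6,4)&U^2\oplus D_4^2\oplus D[-1,-7]&2&\F_2^6\\
(8,4)&D[1,-1]\oplus D_4^2\oplus\langle-2\rangle^2&2&\F_2^6\oplus\Z[\zeta]/2
\end{array}
\]
The last lattice appears in Kond\=o's ball quotient for plane quartics \cite{Ko2}. All five embed primitively in $\Lambda$ by (L6). Indeed, the last two contain $U^5$ and $U^3$ respectively over $\Z_2$, and in all other cases $l_p(T_0)\le\rho-2$.

Apply Lemma \ref{lem:constr} with a prime $p\equiv1+k\bmod2k$. By Propositions \ref{prop:lg} and \ref{prop:local}(iii), $\zeta\notin G_0$. So $G_0=G^2$. Lemma \ref{lem:move} gives $v$ with $G(v)=\zeta G^2$, and this coset consists of generators of $G$. It remains to make $(X,H)$ maximal in the five cases of the table.

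We have $\Rad_\ell(T)=\Rad_\ell(T_0)$, and this space is contained in $N/\ell N$. In Lemma \ref{lem:move} we take $h\in\Rad_\ell(T)$ to be a generator of the last cyclic summand shown in the table.

Suppose that $\zeta$ extends to a larger $T'\subset H^\perp$. Passing to a sublattice, we may assume $T'/T\cong\Z[\zeta]$. Then $N'=T'^\perp$ has rank $\rho'=\rho-\varphi(k)$. Reducing modulo $\ell$, put
\[
W=\overline T\cap\overline{N'}\subset\Rad_\ell(T').
\]
This space contains $h$. It is the kernel of the $\zeta$-equivariant map
\[
\Rad_\ell(T)\longrightarrow\operatorname{Hom}(\overline{T'}/\overline T,\F_\ell)\cong\Z[\zeta]/\ell
\]
given by the pairing. So $W$ is a submodule containing $h$, and the quotient of $\Rad_\ell(T)$ by $W$ embeds in $\Z[\zeta]/\ell$.

For $(4,4)$ and $(6,8)$ this gives $\dim W\ge2=\rho'$. For $(10,8)$ the space $W$ contains $\Z[\zeta]/\lambda'$ and two copies of $\Z[\zeta]/\lambda$, so $\dim W\ge6=\rho'$. In these three cases $\overline{N'}=\Rad_7(T')$. So the form of $N'$ is divisible by $7$, which contradicts Lemma \ref{lem:four}(ii).

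For $\ell=2$, the $\zeta$-invariants of $\Z[\zeta]/2$ have dimension one. For $(6,4)$ we get $\dim W\ge5>\rho'$. For $(8,4)$ the invariants of $\Rad_2(T)$ have dimension $7$. So $W$ contains a 6-dimensional space of invariants, and also the non-invariant vector $h$. Thus $\dim W\ge7>\rho'$. Both inequalities are impossible, since $W\subset\overline{N'}$.

So $(X,H)$ is maximal in all cases, and Lemma \ref{lem:comp} gives a component of the required type. In all sixteen cases its dimension \eqref{eq:dim} is less than $20-\rho$, so it is not Noether--Lefschetz. This completes the proof of Theorem \ref{thm:2}. \qed

\section{Divisorial conditions with $\gamma(H)=1$}

Here we prove Theorem \ref{thm:3}. Let $\sigma=\pm1$. By the symmetry between $r$ and $s$, it suffices to solve
\begin{equation}\label{eq:cong}
rx^2+\mu xy\equiv\sigma\pmod{sy^2},\qquad y\ne0 .
\end{equation}
Indeed, adding large multiples of $sy^2$ to $x$ then gives infinitely many $t<0$ with $rx^2+\mu xy+sty^2=\sigma$. By \cite[Theorem 4.1]{N1}, the solvability of \eqref{eq:cong} is also equivalent to the set $\mathcal D(r,s;a)^{\overline\mu}_\sigma$ being infinite.

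Let $S$ be the set of primes which divide $2s$ and do not divide $r$. Fix an integer $x_0>1$ prime to $2s$, and put
\[
y_1=\frac{\sigma-rx_0^2}{\mu x_0} .
\]
This number is non-zero and integral at all $p\in S$. Let $y_0$ be the product of the exact powers of the primes of $S$ which divide $y_1$. We claim that there are a sign and a prime $\ell\nmid2rs$ such that $y=\pm y_0\ell$ satisfies
\[
y\equiv y_1\pmod{sy_0^2\,\Z_p}\quad\text{for all }p\in S,\qquad\leg{\sigma r}\ell=1 .
\]
The first condition holds if $\pm\ell$ is sufficiently close to the unit $y_1/y_0$ at each $p\in S$.

If $r$ is not a square, the quadratic character of $\sigma r$ is ramified at some prime factor of $r$. This prime is not in $S$, so the two conditions are compatible. If $r$ is a square, the second condition follows from $\ell\equiv1\bmod4$. This is compatible with the first condition for a suitable sign. In both cases the claim follows from Dirichlet's theorem.

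For this $y$ we solve \eqref{eq:cong} at each prime factor $p$ of $sy^2$. If $p\in S$, take $x=x_0$. If $p\mid r$, then $\mu y$ is a unit at $p$, and the polynomial $rx^2+\mu xy-\sigma$ has a simple root modulo $p$. The same is true for $p=\ell$, since $\sigma r$ is a non-zero square modulo $\ell$. Hensel's lemma and the Chinese remainder theorem give the required $x$. \qed

\end{document}
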